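\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}

\title{Proportionality for List Edge Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a proportional version of Galvin's theorem, in which each vertex of a bipartite multigraph has its own capacity for each color. The hypothesis is one inequality per edge and is best possible. As a consequence, we obtain each of the two one-sided forms of a 2007 conjecture of Correa and Goemans with no additive error, the upper one from arbitrary lists. The two-sided conjecture is not settled here. We also determine, up to a constant factor, the minimum degree needed for the majority list edge colorings with varying tolerances introduced by P\k{e}ka{\l}a and Przyby{\l}o. The proofs rest on an ordering of the edges of a bipartite multigraph in which all degrees grow proportionally, which we construct by repeatedly folding the unit interval.
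\end{abstract}

\maketitle

\section{Introduction}

Dividing the edges of a graph so that every vertex receives its fair share of each part is one of the oldest problems in graph coloring, and it underlies applications to timetabling and to routing in switching networks. For bipartite graphs and equal shares the answer is as good as one could hope. K\H{o}nig's edge coloring theorem, in the form given by de Werra \cite{deWerra}, splits the edges into $k$ parts so that a vertex $v$ of degree $d(v)$ meets each part $\lfloor d(v)/k\rfloor$ or $\lceil d(v)/k\rceil$ times. Hoffman \cite{Hoffman} proved the analogous statement for two parts with unequal shares. For many parts with unequal shares, the natural approach is to apply Hoffman's theorem repeatedly, and then the rounding errors accumulate. In their work on Clos networks, Correa and Goemans \cite{CG} conjectured that no such loss is necessary.

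\begin{conj}[Correa and Goemans \cite{CG}]\label{conj:CG}
Let $G=(V,E)$ be a bipartite multigraph, and let $\gamma_1,\dots,\gamma_k$ be positive reals with sum $1$. Then there is a partition $E=E_1\sqcup\dots\sqcup E_k$ such that, for all $v\in V$ and $1\le i\le k$,
\[
\lfloor \gamma_i d(v)\rfloor\le d_{E_i}(v)\le\lceil \gamma_i d(v)\rceil .
\]
\end{conj}

They proved the statement with both bounds relaxed by $2$. Feige and Singh \cite{FS} gave another proof, and they lowered the error to $1$ in the \textbf{one-sided problems}, where only the upper bounds or only the lower bounds are imposed.

A second line of work lets each edge $e$ choose its color from its own \textbf{list} $L(e)$. Galvin \cite{Galvin} showed that a bipartite multigraph of maximum degree $\Delta$ has a proper edge coloring from any lists of size $\Delta$. Borodin, Kostochka, and Woodall \cite{BKW} showed that it suffices for each edge $uw$ to have $\max\{d(u),d(w)\}$ colors. Versions in which a color may be repeated at a vertex appear in \cite{HSS,FF}. Here we allow the number of repetitions to depend on both the vertex and the color. Write $d_c(v)$ for the number of edges of color $c$ at $v$.

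\begin{theorem}\label{thm:main}
Let $G$ be a bipartite multigraph with a list $L(e)$ for each edge $e$, and let $b_c(v)$ be a nonnegative integer for each color $c$ and vertex $v$. Suppose that every edge $e$, with ends $u$ and $w$, satisfies
\begin{equation}\label{eq:local}
\sum_{c\in L(e)}\min\left\{\frac{b_c(u)}{d(u)},\frac{b_c(w)}{d(w)}\right\}\ge 1 .
\end{equation}
Then the edges can be colored from their lists so that $d_c(v)\le b_c(v)$ for all $c$ and $v$.
\end{theorem}

Taking every $b_c(v)$ equal to $1$ recovers the theorem of Borodin, Kostochka, and Woodall. No weaker condition on the data at a single edge can replace \eqref{eq:local}; see Proposition \ref{prop:sharp}. For a function $\gamma$ on the colors, put $\gamma(L)=\sum_{c\in L}\gamma(c)$. Capacities proportional to the degrees give the following.

\begin{cor}\label{cor:weights}
Give each color $c$ a weight $\gamma(c)\ge0$, and let $G$ be a multigraph with lists satisfying $\gamma(L(e))\ge1$ for all $e$. Then the edges can be colored from their lists so that $d_c(v)\le\lceil\gamma(c)d(v)\rceil+1$ for all $c$ and $v$. If $G$ is bipartite, they can be colored so that $d_c(v)\le\lceil\gamma(c)d(v)\rceil$.
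\end{cor}

Both bounds are sharp. With all lists equal, the second is the upper half of Conjecture \ref{conj:CG}. The lower half follows as well, and in fact each vertex may choose the half that it wants. This resolves the one-sided problems.

\begin{cor}\label{cor:onesided}
In the setting of Conjecture \ref{conj:CG}, let $V=V^+\sqcup V^-$ be any partition. Then there is a partition $E=E_1\sqcup\dots\sqcup E_k$ such that, for all $i$,
\[
d_{E_i}(v)\le\lceil\gamma_i d(v)\rceil\quad\text{for }v\in V^+,
\qquad
d_{E_i}(v)\ge\lfloor\gamma_i d(v)\rfloor\quad\text{for }v\in V^- .
\]
\end{cor}

We stress that Corollary \ref{cor:onesided} does not impose both bounds at the same vertex, so it falls short of the full Conjecture \ref{conj:CG}.

Unequal shares also arise in the study of majority edge colorings, which began in \cite{Majority}. Given a \textbf{tolerance} $\alpha(c)\in(0,1)$ for each color, an edge coloring is \textbf{$\alpha$-majority} if $d_c(v)\le\alpha(c)d(v)$ for all $c$ and $v$. P\k{e}ka{\l}a and Przyby{\l}o \cite{PP} studied how large the minimum degree must be to guarantee such a coloring from all lists with $\alpha(L(e))\ge1+\epsilon$. They showed that degree of order $\ell^2\epsilon^{-2}$ suffices when the lists have at most $\ell$ colors, and that degree of order $a^{-1}\epsilon^{-2}\ln(1/(a\epsilon))$ suffices when all tolerances are at least $a$. This left open the true order of the two thresholds. For small $a$ and $\epsilon$, we find that they are $\ell/\epsilon$ and $1/(a\epsilon)$.

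\begin{cor}\label{cor:majority}
Let $\epsilon>0$, and let $G$ be a multigraph of minimum degree $\delta$ with lists satisfying $\alpha(L(e))\ge1+\epsilon$ for all $e$. Put $\kappa=1$ if $G$ is bipartite and $\kappa=2$ otherwise. Then $G$ has an $\alpha$-majority coloring from its lists in each of the following cases:
\begin{enumerate}
\item every list has at most $\ell$ colors and $\delta\ge\kappa\ell/\epsilon$;
\item every tolerance is at least $a>0$ and $\delta\ge\kappa(1+\epsilon)/(a\epsilon)$.
\end{enumerate}
For $G=K_{\delta,\delta}$ and suitable lists and tolerances, the conclusion fails in the first case whenever $\delta<(\ell-1)/\epsilon$, and in the second whenever $\delta<(1/a-2)/\epsilon$.
\end{cor}

For bipartite graphs, the leading constants are therefore correct as well, as $\ell\to\infty$ in the first case and as $a,\epsilon\to0$ in the second.

To prove these results, we follow Galvin \cite{Galvin} in assigning the colors one at a time by stable matchings. The difficulty is to choose the preferences of the vertices. Galvin takes them from a proper edge coloring, which places the edges at all vertices on one scale of length $\Delta$. We need each vertex to use a scale adapted to its own degree, and this is supplied by Theorem \ref{thm:aligned}. It places the edges in the interval $(0,1)$ so that every vertex $v$ sees exactly one edge in each of the $d(v)$ equal subintervals. Its proof combines two tools from discrepancy theory. One is Chobanyan's rearrangement \cite{Chobanyan} (see also \cite{Barany}), which lists the positively signed terms of a sequence in order and then the negatively signed terms in reverse. The other is the pairing of consecutive elements familiar from the discrepancy of two permutations \cite{Spencer}.

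In Section \ref{sec:capacities}, we discuss condition \eqref{eq:local} and recall stable subgraphs. In Section \ref{sec:slottings}, we reduce Theorem \ref{thm:main} to a problem about orderings in which no colors appear. We introduce the folding operation in Section \ref{sec:folding} and use it in Section \ref{sec:existence} to prove the results above. In Section \ref{sec:twosided}, we describe what the method gives for two-sided bounds and where it stops.

\section{Colorings with capacities and their combinatorics}\label{sec:capacities}

\subsection{Capacities}

All multigraphs are finite, with no loops and no isolated vertices, and the set of colors is finite. We write $[n]=\{1,\dots,n\}$. The set of edges at a vertex $v$ is $E(v)$, so $d(v)=|E(v)|$, and for $F\subseteq E$ we put $d_F(v)=|F\cap E(v)|$. A bipartite multigraph has sides $U$ and $W$. The notation $e=uw$ means that $e$ has ends $u\in U$ and $w\in W$.

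\begin{definition}
A system of \textbf{capacities} is a family of nonnegative integers $b_c(v)$, indexed by colors and vertices. An \textbf{$(L,b)$-coloring} assigns to each edge $e$ a color from $L(e)$ so that $d_c(v)\le b_c(v)$ for all $c$ and $v$.
\end{definition}

Condition \eqref{eq:local} says that $L(e)$ carries a probability distribution that both ends of $e$ could afford to use on all of their edges. Different edges at one vertex may need different distributions.

\begin{example}
Suppose that $d(u)=2$ and $d(w)=3$, and that the capacities of the colors $1,2,3$ are $(1,1,1)$ at $u$ and $(2,1,1)$ at $w$. The three minima in \eqref{eq:local} are $1/2$, $1/3$, and $1/3$. Hence the list $\{1,2,3\}$ satisfies the condition on an edge $uw$, and no smaller list does.
\end{example}

If the data at an edge violate \eqref{eq:local}, then repeating those data on every edge of a suitable graph gives an instance with no coloring.

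\begin{prop}\label{prop:sharp}
Let $p,q$ be positive integers, and let $x_c,y_c$ for $c\in L$ be nonnegative integers with $\sum_{c\in L}\min\{x_c/p,y_c/q\}<1$. Consider the complete bipartite graph with $|U|=q$ and $|W|=p$. Give every edge the list $L$, and use the capacities $x_c$ on $U$ and $y_c$ on $W$. Then there is no $(L,b)$-coloring.
\end{prop}

\begin{proof}
Color $c$ can appear on at most $\min\{qx_c,py_c\}=pq\min\{x_c/p,y_c/q\}$ edges. These numbers sum to less than $pq$, the number of edges.
\end{proof}

\subsection{Stable subgraphs}

Suppose that every vertex $v$ of a bipartite multigraph has a strict linear order on $E(v)$, which we call its \textbf{preferences}.

\begin{definition}
Let $F\subseteq E$ and $b:V\to\mathbb{Z}_{\ge0}$. A set $M\subseteq F$ is \textbf{$b$-stable in $F$} if $d_M(v)\le b(v)$ for all $v$, and every $e\in F\setminus M$ has an end $v$ that prefers $b(v)$ edges of $M\cap E(v)$ to $e$. We then say that $e$ is \textbf{dominated} at $v$.
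\end{definition}

In particular, an edge is always dominated at an end with $b(v)=0$. The following is the many-to-many form of the theorem of Gale and Shapley \cite{GS}. We include the standard proof.

\begin{lem}\label{lem:stable}
For all $F\subseteq E$ and $b:V\to\mathbb{Z}_{\ge0}$, there is a $b$-stable set in $F$.
\end{lem}

\begin{proof}
Start with $A=F$. Call an edge $e=uw$ of $A$ \emph{proposed} if $u$ prefers fewer than $b(u)$ edges of $A$ to $e$. As long as some $w\in W$ meets more than $b(w)$ proposed edges, delete from $A$ the one that $w$ likes least. A proposed edge remains proposed until it is deleted.

We claim that at all times, for every deleted edge $e=uw$, the vertex $w$ prefers at least $b(w)$ proposed edges to $e$. This holds when $e$ is deleted. It could later fail only through the deletion of an edge $e'$ that $w$ prefers to $e$. However, at least $b(w)$ proposed edges that $w$ prefers to $e'$ survive this deletion, and $w$ prefers them to $e$ as well.

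When the process stops, let $M$ be the set of proposed edges. Then $d_M(v)\le b(v)$ for all $v$. By the claim, each deleted edge is dominated at its end in $W$. If $e=uw$ lies in $A\setminus M$, then the best $b(u)$ edges of $A$ at $u$ are proposed and are preferred to $e$. Thus $e$ is dominated at $u$.
\end{proof}

\section{From Edge Colorings to Slottings}\label{sec:slottings}

We now describe the preferences that we will use. Each vertex cuts the unit interval into as many pieces as it has edges and distributes the pieces among those edges.

\begin{definition}
A \textbf{slotting} $\sigma$ of a bipartite multigraph is a family of bijections $\sigma_v:E(v)\to[d(v)]$, one for each vertex. The \textbf{slot} of an edge $e$ at an end $v$ is the open interval
\[
I^\sigma_v(e)=\left(\frac{\sigma_v(e)-1}{d(v)},\ \frac{\sigma_v(e)}{d(v)}\right).
\]
An edge $e=uw$ is \textbf{aligned} if $I^\sigma_u(e)\cap I^\sigma_w(e)\neq\emptyset$. The slotting is \textbf{aligned} if all edges are.
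\end{definition}

\begin{example}
In a regular bipartite multigraph, an edge $e=uw$ is aligned exactly when $\sigma_u(e)=\sigma_w(e)$. An aligned slotting is then the same thing as a decomposition into a sequence of perfect matchings.
\end{example}

\begin{example}\label{ex:running}
Let $U=\{u_1,u_2\}$ and $W=\{w_1,w_2\}$, and consider the following four edges and slotting.
\[
\begin{array}{c|c|cc|cc}
e&\text{ends}&\sigma_u(e)&\sigma_w(e)&I_u^\sigma(e)&I_w^\sigma(e)\\ \hline
e_1&u_1w_1&1&2&(0,1/3)&(1/2,1)\\
e_2&u_1w_2&2&1&(1/3,2/3)&(0,1/2)\\
e_3&u_1w_2&3&2&(2/3,1)&(1/2,1)\\
e_4&u_2w_1&1&1&(0,1)&(0,1/2)
\end{array}
\]
The edges $e_2,e_3,e_4$ are aligned, and $e_1$ is not.
\end{example}

The next lemma is Galvin's argument \cite{Galvin} with capacities added. For unit capacities and general vertex orders, see also \cite{BKW} and \cite[Lemma 5.2]{Coflow}.

\begin{lem}\label{lem:reduction}
Suppose that $G$ has an aligned slotting and that every edge satisfies \eqref{eq:local}. Then $G$ has an $(L,b)$-coloring.
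\end{lem}

\begin{proof}
Let $\sigma$ be an aligned slotting. Let each $u\in U$ prefer smaller values of $\sigma_u$, and let each $w\in W$ prefer larger values of $\sigma_w$. For $e=uw$, the vertex $u$ prefers exactly $\sigma_u(e)-1$ edges to $e$, and $w$ prefers exactly $d(w)-\sigma_w(e)$ edges to $e$. Since $e$ is aligned, $(\sigma_u(e)-1)/d(u)<\sigma_w(e)/d(w)$. Equivalently,
\begin{equation}\label{eq:ranks}
\frac{\sigma_u(e)-1}{d(u)}+\frac{d(w)-\sigma_w(e)}{d(w)}<1 .
\end{equation}

Process the colors in any order. When color $c$ is reached, let $F_c$ be the set of edges that are still uncolored and have $c$ in their lists. By Lemma \ref{lem:stable}, there is a $b_c$-stable set $M_c$ in $F_c$. Give color $c$ to the edges of $M_c$. The sets $M_c$ are pairwise disjoint, and the resulting partial coloring respects the lists and the capacities.

Suppose for the sake of contradiction that an edge $e=uw$ is never colored. Then $e\in F_c\setminus M_c$ for every $c\in L(e)$. Hence we may write $L(e)=A\sqcup B$, where $e$ is dominated at $u$ in the rounds $c\in A$ and at $w$ in the rounds $c\in B$. Edges that dominate $e$ in different rounds are distinct, so
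\[
\sum_{c\in A}b_c(u)\le\sigma_u(e)-1
\qquad\text{and}\qquad
\sum_{c\in B}b_c(w)\le d(w)-\sigma_w(e).
\]
Together with \eqref{eq:ranks}, this yields
\[
\sum_{c\in L(e)}\min\left\{\frac{b_c(u)}{d(u)},\frac{b_c(w)}{d(w)}\right\}
\le\sum_{c\in A}\frac{b_c(u)}{d(u)}+\sum_{c\in B}\frac{b_c(w)}{d(w)}<1,
\]
which contradicts \eqref{eq:local}.
\end{proof}

Thus it remains to construct an aligned slotting, a task that involves neither lists nor capacities.

\section{Folding the Unit Interval}\label{sec:folding}

In this section, we define an operation that changes a slotting at every vertex at once and never destroys the alignment of an edge. It is built from the two inverse branches of the tent map,
\[
T_0(x)=\frac x2\qquad\text{and}\qquad T_1(x)=1-\frac x2 .
\]

\begin{definition}
Let $\sigma$ be a slotting. Two edges at $v$ are \textbf{partners at $v$} if their values under $\sigma_v$ are $2m-1$ and $2m$ for some $m$. A \textbf{splitting} of $\sigma$ is a map $\beta:E\to\{0,1\}$ that takes different values on every pair of partners.
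\end{definition}

If $d(v)$ is odd, then the edge with $\sigma_v(e)=d(v)$ has no partner at $v$. Bipartiteness is what guarantees that splittings exist.

\begin{lem}\label{lem:splitting}
For every slotting $\sigma$ and every edge $e_0$, there is a splitting $\beta$ of $\sigma$ with $\beta(e_0)=0$.
\end{lem}

\begin{proof}
Form a multigraph $H$ with vertex set $E$ by joining each pair of partners. Every edge of $G$ has one end in $U$, so the pairs of partners at vertices of $U$ form a matching in $H$. The same holds for $W$. Each cycle of $H$ alternates between these two matchings and so has even length. Therefore $H$ has a proper $2$-coloring $\beta$. Replace $\beta$ by $1-\beta$ if $\beta(e_0)=1$.
\end{proof}

\begin{definition}
The \textbf{fold} of a slotting $\sigma$ along a splitting $\beta$ is the family $\sigma'$ given by
\[
\sigma'_v(e)=
\begin{cases}
\lceil\sigma_v(e)/2\rceil&\text{if }\beta(e)=0,\\
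d(v)+1-\lceil\sigma_v(e)/2\rceil&\text{if }\beta(e)=1 .
\end{cases}
\]
\end{definition}

In words, each vertex lists its edges with $\beta=0$ in their old order, followed by its edges with $\beta=1$ in reverse order. This is Chobanyan's rearrangement \cite{Chobanyan}, performed separately at each vertex.

\begin{lem}\label{lem:fold}
The fold $\sigma'$ is a slotting. For every edge $e$ and each end $v$ of $e$,
\[
T_{\beta(e)}\bigl(I^\sigma_v(e)\bigr)\subseteq I^{\sigma'}_v(e).
\]
\end{lem}

\begin{proof}
Fix $v$ and write $d=d(v)$. For $1\le m\le\lfloor d/2\rfloor$, the partners with old values $2m-1$ and $2m$ have different values of $\beta$. They therefore receive the new values $m$ and $d+1-m$ in some order. If $d$ is odd, the remaining edge receives $(d+1)/2$ whichever value $\beta$ takes on it. Thus $\sigma'_v$ is a bijection onto $[d]$.

Now let $j=\sigma_v(e)$ and $m=\lceil j/2\rceil$, so that $2m-2\le j-1$ and $j\le2m$. If $(j-1)/d<x<j/d$, then
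\[
\frac{m-1}{d}<T_0(x)<\frac md
\qquad\text{and}\qquad
\frac{d-m}{d}<T_1(x)<\frac{d+1-m}{d}.
\]
These are the new slots of $e$ at $v$ for $\beta(e)=0$ and $\beta(e)=1$, respectively.
\end{proof}

The reflection in $T_1$ is what accommodates odd degrees, since it sends both images of the last slot into the middle slot. Because the two ends of an edge apply the same map, we obtain the property that we need.

\begin{cor}\label{cor:preserve}
An edge that is aligned in $\sigma$ is aligned in every fold of $\sigma$.
\end{cor}

\begin{proof}
If $x\in I^\sigma_u(e)\cap I^\sigma_w(e)$, then $T_{\beta(e)}(x)\in I^{\sigma'}_u(e)\cap I^{\sigma'}_w(e)$ by Lemma \ref{lem:fold}.
\end{proof}

\begin{example}
In Example \ref{ex:running}, the pairs of partners are $\{e_1,e_2\}$ at $u_1$, $\{e_4,e_1\}$ at $w_1$, and $\{e_2,e_3\}$ at $w_2$. Folding along the splitting with $\beta(e_1)=0$ gives the following slotting, which is aligned.
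\[
\begin{array}{c|c|cc|cc}
e&\beta(e)&\sigma'_u(e)&\sigma'_w(e)&I_u^{\sigma'}(e)&I_w^{\sigma'}(e)\\ \hline
e_1&0&1&1&(0,1/3)&(0,1/2)\\
e_2&1&3&2&(2/3,1)&(1/2,1)\\
e_3&0&2&1&(1/3,2/3)&(0,1/2)\\
e_4&1&1&2&(0,1)&(1/2,1)
\end{array}
\]
\end{example}

\section{Existence of Colorings}\label{sec:existence}

\subsection{An ordering theorem}

Since folding keeps aligned edges aligned, we can repair the other edges one at a time.

\begin{theorem}\label{thm:aligned}
Every bipartite multigraph has an aligned slotting. Equivalently, there is a map $f:E\to(0,1)$ such that, for every vertex $v$ and every $j\in[d(v)]$, exactly one edge $e\in E(v)$ satisfies
\[
\frac{j-1}{d(v)}<f(e)<\frac{j}{d(v)} .
\]
\end{theorem}

\begin{proof}
Start with any slotting, and suppose that $e_0=uw$ is not aligned. By Lemma \ref{lem:splitting}, we may fold along a splitting with $\beta(e_0)=0$. This replaces $\sigma_u(e_0)$ by $\lceil\sigma_u(e_0)/2\rceil$ and $\sigma_w(e_0)$ by $\lceil\sigma_w(e_0)/2\rceil$. Do this $\lceil\log_2\Delta\rceil$ times, where $\Delta$ is the maximum degree, choosing a new such splitting each time. Both values are then equal to $1$. The two slots of $e_0$ now have left endpoint $0$, so $e_0$ is aligned. By Corollary \ref{cor:preserve}, all edges that were aligned at the start still are. The number of aligned edges has increased, and repeating the argument produces an aligned slotting.

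To obtain $f$, choose $f(e)\in I^\sigma_u(e)\cap I^\sigma_w(e)$ for each $e=uw$. Conversely, such a map $f$ defines an aligned slotting by ranking the edges at each vertex.
\end{proof}

\subsection{Proof of main theorem}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:aligned}, the multigraph $G$ has an aligned slotting. Lemma \ref{lem:reduction} then gives an $(L,b)$-coloring.
\end{proof}

The proof is a polynomial time algorithm. It performs at most $|E|\lceil\log_2\Delta\rceil$ folds, each requiring a $2$-coloring of a union of paths and cycles, and then computes one stable set for each color.

\begin{proof}[Proof of Corollary \ref{cor:weights}]
First let $G$ be bipartite, and put $b_c(v)=\lceil\gamma(c)d(v)\rceil$. Then $b_c(v)/d(v)\ge\gamma(c)$ for all $c$ and $v$. The left side of \eqref{eq:local} is at least $\gamma(L(e))\ge1$, so Theorem \ref{thm:main} applies.

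For general $G$, orient the edges arbitrarily. Split each vertex $v$ into a copy $v^+$ carrying the outgoing edges and a copy $v^-$ carrying the incoming edges, and discard isolated copies. The result is a bipartite multigraph on the same edge set. Coloring it as above gives
\[
d_c(v)\le\lceil\gamma(c)d(v^+)\rceil+\lceil\gamma(c)d(v^-)\rceil\le\lceil\gamma(c)d(v)\rceil+1. \qedhere
\]
\end{proof}

For sharpness, give every edge the same $k$ colors, each of weight $1/k$. In any coloring, some color appears at least $\lceil d(v)/k\rceil$ times at $v$. For a triangle and $k=2$, some vertex has two edges of the same color, so the extra $1$ is needed outside the bipartite case.

\subsection{Conjecture of Correa and Goemans}

Lower bounds can be converted into upper bounds by completing a vertex to one at which no rounding is possible.

\begin{proof}[Proof of Corollary \ref{cor:onesided}]
We first reduce to rational weights. Consider the vectors $\gamma'\in\mathbb{R}_{\ge0}^k$ with sum $1$ such that
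\[
\lfloor\gamma_id(v)\rfloor\le\gamma'_id(v)\le\lceil\gamma_id(v)\rceil\qquad\text{for all $i$ and $v$}.
\]
They form a rational polytope containing $\gamma$, so there is a rational such $\gamma'$. We have $\lceil\gamma'_id(v)\rceil\le\lceil\gamma_id(v)\rceil$ and $\lfloor\gamma'_id(v)\rfloor\ge\lfloor\gamma_id(v)\rfloor$. Hence a partition that works for $\gamma'$ also works for $\gamma$, and we may assume that the $\gamma_i$ are nonnegative rationals.

Choose an integer $D$ larger than the maximum degree such that every $\gamma_iD$ is an integer. For each $v\in V^-$, add a new vertex $v'$ on the opposite side, and join it to $v$ by $D-d(v)$ parallel edges. Apply the bipartite case of Corollary \ref{cor:weights} to the enlarged multigraph, with all lists equal to $[k]$. Let $E_i$ be the set of original edges of color $i$.

The degrees of the vertices in $V^+$ are unchanged, so these vertices satisfy their upper bounds. A vertex $v\in V^-$ now has degree $D$ and at most $\gamma_iD$ edges of color $i$. These bounds sum to $D$, so all of them hold with equality. The bound at $v'$ shows that at most
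\[
\lceil\gamma_i(D-d(v))\rceil=\gamma_iD-\lfloor\gamma_id(v)\rfloor
\]
of the edges of color $i$ at $v$ are new. Therefore $d_{E_i}(v)\ge\lfloor\gamma_id(v)\rfloor$.
\end{proof}

\subsection{Majority edge colorings}

Corollary \ref{cor:weights} loses only a bounded number of edges for each color at each vertex. We compensate by lowering every tolerance by $\kappa/\delta$.

\begin{proof}[Proof of Corollary \ref{cor:majority}]
Put $\gamma(c)=\alpha(c)-\kappa/\delta$. In the first case,
\[
\gamma(L(e))\ge1+\epsilon-\frac{\kappa\ell}{\delta}\ge1 .
\]
In the second case, $|L(e)|\le\alpha(L(e))/a$ and $\kappa/(a\delta)\le\epsilon/(1+\epsilon)$, so
\[
\gamma(L(e))\ge\alpha(L(e))\left(1-\frac{\kappa}{a\delta}\right)\ge(1+\epsilon)\left(1-\frac{\epsilon}{1+\epsilon}\right)=1 .
\]
Discard all colors with $\gamma(c)\le0$, which does not decrease the weight of any list. By Corollary \ref{cor:weights}, there is a coloring from the remaining lists with
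\[
d_c(v)<\gamma(c)d(v)+\kappa=\alpha(c)d(v)-\kappa\left(\frac{d(v)}{\delta}-1\right)\le\alpha(c)d(v)
\]
for every remaining color $c$. This coloring is $\alpha$-majority.

For the first negative statement, suppose that $1\le\delta<(\ell-1)/\epsilon$. Give every edge of $K_{\delta,\delta}$ the list $[\ell]$. Write $\delta-1=n_1+\dots+n_\ell$ with nonnegative integers $n_c$ that differ by at most one. For $0<\theta<1$, put $\alpha(c)=(n_c+\theta)/\delta\in(0,1)$. Since $\epsilon\delta<\ell-1$, for $\theta$ close to $1$ we have
\[
\alpha([\ell])=1+\frac{\ell\theta-1}{\delta}\ge1+\epsilon .
\]
An $\alpha$-majority coloring would use color $c$ at most $n_c$ times at each vertex. This accounts for only $\delta-1$ of the $\delta$ edges there, so no such coloring exists.

For the second, suppose that $1\le\delta<(1/a-2)/\epsilon$, and use the same construction with $\ell=\lceil1/a\rceil-1$. Then $1/a-1\le\ell<1/a$, so $\delta<(\ell-1)/\epsilon$. Moreover,
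\[
n_c+1\ge\lfloor(\delta-1)/\ell\rfloor+1\ge\delta/\ell>a\delta .
\]
Thus all tolerances are at least $a$ once $\theta$ is close enough to $1$.
\end{proof}

\section{Two-sided Bounds from Aligned Slottings}\label{sec:twosided}

Although the proof of Theorem \ref{thm:main} uses only one of the two inequalities expressing that an edge is aligned, Theorem \ref{thm:aligned} is itself a two-sided statement. It shows that the subgraphs in Hoffman's theorem \cite{Hoffman} can be chosen nested, for all proportions at once.

\begin{prop}\label{prop:nested}
Every bipartite multigraph has edge sets $F_t$ for $0\le t\le1$ such that $F_s\subseteq F_t$ for $s\le t$ and
\[
\lfloor td(v)\rfloor\le d_{F_t}(v)\le\lceil td(v)\rceil\qquad\text{for all $v$ and $t$}.
\]
\end{prop}

\begin{proof}
Take $f$ from Theorem \ref{thm:aligned}, and let $F_t=\{e:f(e)\le t\}$. The edge in slot $j$ at $v$ lies in $F_t$ if $j\le\lfloor td(v)\rfloor$, and it does not if $j>\lceil td(v)\rceil$.
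\end{proof}

In the setting of Conjecture \ref{conj:CG}, put $t_i=\gamma_1+\dots+\gamma_i$ and $t_0=0$. The sets $E_i=F_{t_i}\setminus F_{t_{i-1}}$ partition $E$ and satisfy $|d_{E_i}(v)-\gamma_id(v)|<2$. So each of the two conjectured bounds is missed by at most $1$, in place of the $2$ of \cite{CG,FS}.

One might hope to reach the full conjecture by replacing the capacities in Theorem \ref{thm:main} with more general constraints. The vectors $(d_c(v))_c$ allowed by a system of capacities are the lattice points of the base polytope of an integral polymatroid, and so are the vectors allowed by Conjecture \ref{conj:CG}. Suppose that every vertex $v$ is given such a polytope $P_v$. The analog of \eqref{eq:local} asks that $P_u/d(u)$ meet $P_w/d(w)$ for each edge $uw$. The following example shows that this is not sufficient.

\begin{example}
Take a $6$-cycle, viewed as two paths of length three from $u$ to $w$, with colors $1,2,3,4$. Each inner vertex of the first path requires one edge of color $1$ and one of color $2$. Each inner vertex of the second requires one edge of color $3$ and one of color $4$. The vertex $u$ requires one color from $\{1,3\}$ and one from $\{2,4\}$, and $w$ requires one from $\{1,4\}$ and one from $\{2,3\}$. Each requirement describes the bases of a partition matroid. The distribution $(\frac12,\frac12,0,0)$ is acceptable to all vertices of the first path, and $(0,0,\frac12,\frac12)$ to all vertices of the second, so the local condition holds on every edge.

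In a valid coloring, the two outer edges of the first path would share a color $x\in\{1,2\}$, and those of the second would share a color $y\in\{3,4\}$. The vertex $u$ forces $(x,y)\in\{(1,4),(2,3)\}$, while $w$ forces $(x,y)\in\{(1,3),(2,4)\}$. Hence there is no valid coloring.
\end{example}

This example does not contradict Conjecture \ref{conj:CG}, where a single distribution $\gamma$ serves all edges. It would be interesting to know whether a common distribution suffices for arbitrary integral polymatroids, which would imply the conjecture. We also leave open the best value of $\kappa$ in Corollary \ref{cor:majority} for graphs that are not bipartite.

\end{document}
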